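\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the non-stability of Liouville measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forghani and Frisch proved that every countable amenable group which is not hyper-FC-central carries, for each $k\geq2$, a sequence of symmetric, fully supported probability measures whose convex combinations are Liouville exactly when they involve fewer than $k$ of the measures. When the group is also finitely Liouville, they obtained such measures with finite entropy. We derive both theorems from one elementary construction. The proof uses neither Poisson boundary theory nor the entropy criterion. It quotes only F{\o}lner's condition and Neumann's lemma on coverings by cosets.
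\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a probability measure $\mu$ on a countable group $G$, the \emph{$\mu$--harmonic} functions are the bounded real solutions of
\[
f(x)=\sum_{y\in G}f(xy)\,\mu(y),\qquad x\in G.
\]
If the constants are the only solutions, then $\mu$ is \emph{Liouville}. The measure is \emph{non-degenerate} if no proper subsemigroup of $G$ contains its support; this holds, in particular, if it is fully supported.

On abelian groups all non-degenerate measures are Liouville, by the work of Blackwell \cite{Bl} and Choquet--Deny \cite{CD}. On non-amenable groups none are, by Furstenberg \cite{Fu}. Rosenblatt \cite{Ro} and Kaimanovich--Vershik \cite{KV} constructed a Liouville measure on each amenable group. Whether there is also a non-Liouville one depends on conjugacy classes. A non-trivial group is \emph{ICC} if $\{e\}$ is its only finite conjugacy class, and a group without ICC quotients is \emph{hyper-FC-central}. On hyper-FC-central groups every non-degenerate measure is Liouville, see Jaworski \cite{Ja}. Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV} proved that no other countable group has this property.

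Both kinds of measures therefore occur precisely on the amenable groups that are not hyper-FC-central. Kaimanovich asked whether Liouville measures form a convex set. Forghani and Frisch \cite{FF} showed that convexity fails on all of these groups, in the following strong sense. The purpose of this paper is to give a short, self-contained proof of their results.

\begin{thm}[= Theorem~\ref{thm:main}]\label{thm:A}
Let $G$ be a countable amenable group that is not hyper-FC-central, and let $k\geq2$. There are symmetric, fully supported probability measures $\mu_1,\mu_2,\dots$ on $G$ such that a finite or infinite convex combination $\sum_i b_i\mu_i$ is Liouville if and only if fewer than $k$ of the $b_i$ are positive.
\end{thm}

We keep the plan of \cite{FF}: alternate F{\o}lner sets with switching sets, and delete long blocks of them, so that any $k-1$ of the measures have infinitely many gaps in common while $k$ of them have none. F{\o}lner and switching sets had been combined earlier by Alpeev \cite{Al21,Al24}. In \cite{FF}, the non-Liouville half is deduced from the theorem of Erschler--Kaimanovich \cite{EK} on boundaries of forests, after the construction of a universal ladder for record times. The Liouville half rests on an analysis of fit times and convolution powers. Our proof differs in both halves. We use one affine family of measures $\mu_c$, $c\in[0,1]^{\NN}$, with explicit weights, and prove two facts about it.

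First, $\mu_c$ is non-Liouville whenever $\inf_n c_n>0$. We color $G$ with two colors, and a union bound shows that a walk started at a suitable point of either color is unlikely ever to change color. The underlying mechanism, a heavy-tailed walk whose largest step is a switching element, is due to \cite{FHTV}. In the language of \cite{EK} (see also \cite[Lemma~1]{Al24}), the coloring is a function that is constant on the trees of a forest. Since we only want one harmonic function, we need neither the boundary of that forest nor the theory of records.

Second, sufficiently long gaps in $c$ make $\mu_c$ Liouville. By compactness it is enough to consider an \emph{infinite} gap. The measure is then finitely supported, and the F{\o}lner argument of \cite{KV,Ro} reduces to summing a geometric series.

The same reduction gives the finite entropy theorem of \cite{FF}. Here an extra hypothesis is needed, because lamplighter groups over $\ZZ^d$, $d\geq3$, have no non-degenerate Liouville measure of finite entropy \cite{Er}. As in \cite{FF}, a group is \emph{finitely Liouville} if each symmetric, finitely supported probability measure is Liouville on the subgroup generated by its support. The lamplighter groups over $\ZZ$ and $\ZZ^2$ and the group of finitary permutations of $\NN$ have this property.

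\begin{thm}[= Theorem~\ref{thm:entropy}]\label{thm:B}
Let $G$ be a countable finitely Liouville group that is not hyper-FC-central, and let $k\geq2$. Then the conclusion of Theorem~\ref{thm:A} holds with measures of finite entropy.
\end{thm}

The original proof of Theorem~\ref{thm:B} uses a second construction, the entropy criterion of \cite{De,KV}, and continuity estimates for the entropy of convolution powers. Here the hypothesis applies directly to the measures with an infinite gap, and it only remains to check that the entropy is finite.

\subsection*{Structure of the paper}
Section~\ref{sec:peaks} contains the one probabilistic estimate that we need. In Section~\ref{sec:switch} we construct the switching sets, the coloring and the measures $\mu_c$, and prove the non-Liouville property. Section~\ref{sec:gaps} treats gaps and ends with the proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:entropy}.

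\section{Heavy Tails and Peaks}\label{sec:peaks}

The group law plays no role in this section. Let $K_1\subseteq K_2\subseteq\cdots$ be subsets of $G$, let $S_m\subseteq K_{m+1}\setminus K_m$ for $m\in\NN=\{1,2,\dots\}$, and write $S_{>m}=\bigcup_{l>m}S_l$.

\begin{definition}[\bf Peak]
A term of a finite sequence $(g_1,\dots,g_t)$ is a \emph{peak of height $m$} if it lies in $S_m$, all the other terms lie in $K_m$, and $m\geq t$.
\end{definition}

The height is determined by the sequence: it is the least $m$ for which $K_{m+1}$ contains all the terms.

\begin{lemma}\label{lem:peaks}
Let $\mu$ be a probability measure on $G$ such that, for some $\kappa>0$ and all $m$,
\begin{equation}\label{eq:tails}
\mu(S_{>m})\geq\kappa m^{-1/2},\qquad
\mu\bigl(G\setminus(K_m\cup S_{>m})\bigr)\leq m^{-3/2}.
\end{equation}
Fix $g_1\in S_n$ and let $g_2,g_3,\dots$ be independent with law $\mu$. Then, with probability at least $1-\ep_n$, the sequence $(g_1,\dots,g_t)$ has a peak for every $t\geq1$, where
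\[
\ep_n=\sum_{t\geq1}\max(n,t)^{-3/2}+\sum_{t\geq n}\exp(-\kappa\sqrt t\,)
\ \longrightarrow\ 0\qquad\text{as } n\to\infty .
\]
\end{lemma}

\begin{proof}
The sequence $(g_1)$ has a peak. Suppose that $(g_1,\dots,g_t)$ has a peak, of height $m$, and that $(g_1,\dots,g_{t+1})$ has none. We have $m\geq\max(n,t)$, since $g_1\in K_{m+1}\setminus K_n$. Also $g_{t+1}\notin S_{>m}$, since otherwise $g_{t+1}$ would be a new peak. Two cases remain.

The first is that $g_{t+1}\notin K_m\cup S_{>m}$. Given $g_1,\dots,g_t$, this has probability at most $m^{-3/2}\leq\max(n,t)^{-3/2}$.

The second is that $g_{t+1}\in K_m$. The old peak is then lost only if $m=t$. So $t\geq n$, and $g_2,\dots,g_{t+1}$ all lie in $K_{t+1}$, which is disjoint from $S_{>t}$. This has probability at most $(1-\kappa t^{-1/2})^t\leq\exp(-\kappa\sqrt t\,)$.

Summing over $t$ proves the lemma.
\end{proof}

\section{Switching Sets and Colorings}\label{sec:switch}

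Switching elements were introduced in \cite{FTV,FHTV}. The following form of the notion is convenient for us. We write $B^n$ for the set of products of $n$ elements of $B$.

\begin{definition}[\bf Switching set]
Let $B$ be a finite symmetric subset of a group, with $e\in B$. A set $S=\{s,s^{-1}\}$ is \emph{switching} for $B$ if the $|B|+1$ sets $B$ and $aSB$, $a\in B$, are pairwise disjoint.
\end{definition}

The next lemma is a version of \cite[Proposition~2.5]{FHTV} and \cite[Proposition~4.25]{EK}, and we include a proof based on the same ideas. It uses Neumann's lemma \cite{Ne}: \emph{a group is not a finite union of cosets of subgroups of infinite index.}

\begin{lemma}\label{lem:switch}
In an ICC group, every finite symmetric set $B\ni e$ has a switching set.
\end{lemma}

\begin{proof}
Put $C=B^3$. For $x\neq e$ and any $y$, the set $\{u: uxu^{-1}=y\}$ is empty or a coset of the centralizer of $x$. These centralizers have infinite index, and so does the trivial subgroup. Neumann's lemma therefore gives $u\notin C^2$ with $uC^3u^{-1}\cap C^3=\{e\}$. Every $s\in uC$ then satisfies
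\begin{equation}\label{eq:switch}
s\notin C,\qquad sCs^{-1}\cap C=s^{-1}Cs\cap C=\{e\}.
\end{equation}
If $uCu\cap C=\emptyset$, take $s=u$. Otherwise $uzu=w$ for some $z,w\in C$, and we take $s=uz$. Then $s^2=wz$ and $u^{-1}s^2u=zw$ both lie in $C^2$, so $s^2=e$. Thus we always have $sCs\cap C=\emptyset$ or $s=s^{-1}$.

Let $S=\{s,s^{-1}\}$. As $s\notin B^3$, the sets $B$ and $BSB$ are disjoint. Suppose that $a\sigma d=a'\sigma'd'$ with $a,a',d,d'\in B$ and $\sigma,\sigma'\in S$. Then $x=(a')^{-1}a$ and $y=d'd^{-1}$ lie in $C$, and $x=\sigma'y\sigma^{-1}$. If $\sigma\neq\sigma'$, then $s\neq s^{-1}$ and this equation reads $x=sys$ or $y=sxs$, which we have excluded. So $\sigma=\sigma'$, and \eqref{eq:switch} gives $x=e$, that is, $a=a'$.
\end{proof}

\subsection{A family of measures}\label{sec:construction}
From now on, $G$ is a countable group with a homomorphism $\pi$ onto an ICC group $Q$. Exhaust $G$ by finite symmetric sets $A_1\subseteq A_2\subseteq\cdots$ such that $e\in A_1$, $\pi(A_1)\neq\{e\}$ and $|A_{n+1}|\leq|A_n|+2$. Put $K_1=A_1$. Given $K_n$,
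\begin{enumerate}
\item choose $S_n=\{s_n,s_n^{-1}\}\subseteq G$ such that $\pi(S_n)$ is switching for $B_n=\pi(K_n^n)$;
\item choose a symmetric, finitely supported probability measure $\phi_n$ on $G$ with $A_n\subseteq\supp\phi_n$;
\item put $K_{n+1}=(K_n\cup S_n)^{2n+1}\cup\supp\phi_n\cup A_{n+1}$.
\end{enumerate}
The sets $K_n$ are finite, symmetric and increasing, and $S_n\subseteq K_{n+1}\setminus K_n$. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} will make different choices in step~(2). Until then, that choice is arbitrary.

\begin{definition}[\bf The measures $\mu_c$]
Let $p_n=\frac16n^{-3/2}$ and $q_n=3^{-n}$, and let $\U(F)$ denote the uniform probability measure on a finite set $F$. For $c\in[0,1]^{\NN}$, define
\[
\mu_c=\sum_{n\geq1}c_n\bigl(p_n\U(S_n)+q_n\phi_n\bigr)
+\Bigl(1-\sum_{n\geq1}c_n(p_n+q_n)\Bigr)\delta_e .
\]
\end{definition}

Since $\sum_n(p_n+q_n)<1$, this is a symmetric probability measure. It is fully supported if $c_n>0$ for infinitely many $n$. The map $c\mapsto\mu_c$ respects finite and infinite convex combinations, and it is continuous from the product topology to the $\ell^1$ norm $\|\cdot\|$.

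\subsection{Non-Liouville measures}
We now use the switching property to color $G$.

\begin{lemma}\label{lem:color}
There is a function $\chi\colon G\to\{0,1\}$, non-constant on $K_1$, such that
\begin{equation}\label{eq:color}
\chi(asd)=\chi(a)\qquad\text{for all } m\geq1,\ s\in S_m \text{ and } a,d\in K_m^m .
\end{equation}
\end{lemma}

\begin{proof}
We color $Q$ and pull the coloring back by $\pi$. The sets $B_m$ exhaust $Q$. In $B_1$, give color $1$ to the identity and color $0$ to the other elements. Suppose that $B_m$ has been colored. The sets $a\pi(S_m)B_m$, $a\in B_m$, are pairwise disjoint subsets of $B_{m+1}\setminus B_m$ by steps (1) and (3). Give all of $a\pi(S_m)B_m$ the color of $a$, and give color $0$ to the elements of $B_{m+1}$ that are still uncolored.
\end{proof}

\begin{theorem}\label{thm:non}
If $\inf_n c_n>0$, then $\mu_c$ is not Liouville.
\end{theorem}

\begin{proof}
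Condition \eqref{eq:tails} holds with $\kappa=\frac16\inf_n c_n$. Indeed, $\sum_{l>m}l^{-3/2}\geq2(m+1)^{-1/2}\geq m^{-1/2}$. Moreover, $K_m$ contains $e$, $S_l$ and $\supp\phi_l$ for all $l<m$, so
\[
\mu_c\bigl(G\setminus(K_m\cup S_{>m})\bigr)\leq p_m+\sum_{l\geq m}q_l
=\tfrac16m^{-3/2}+\tfrac12\,3^{1-m}\leq m^{-3/2}.
\]
Take $n$ with $\ep_n<\frac12$ in Lemma~\ref{lem:peaks}. Let $g_1=s_n$, and let $g_2,g_3,\dots$ be independent with law $\mu_c$. Conditioning on $g_2$ shows that the function
\[
f(y)=\PP\bigl(\chi(yg_2\cdots g_t)=1\text{ for all large }t\bigr)
\]
is $\mu_c$--harmonic.

Let $x\in K_1$. If $g_j$ is a peak of $(g_1,\dots,g_t)$, of height $m$, then $xg_1\cdots g_{j-1}$ and $g_{j+1}\cdots g_t$ are products of at most $t\leq m$ elements of $K_m$. By \eqref{eq:color},
\[
\chi(xg_1\cdots g_t)=\chi(xg_1\cdots g_{j-1}).
\]
On the event that there is a peak for every $t$, induction now gives $\chi(xg_1\cdots g_t)=\chi(x)$ for all $t\geq0$. Hence $|f(xs_n)-\chi(x)|\leq\ep_n<\frac12$. Both colors occur in $K_1$, so $f$ is not constant.
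\end{proof}

\section{Liouville Measures from Gaps}\label{sec:gaps}

We first show that whatever an infinite gap does to harmonic functions on $A_n$ is already done by a long finite gap. The measures in this section may be degenerate.

\begin{definition}[\bf Gap]
Let $n<N\leq\infty$. A sequence $c\in[0,1]^{\NN}$ \emph{has the gap $(n,N)$} if $c_n=1$ and $c_m=0$ for $n<m<N$.
\end{definition}

\begin{definition}[\bf Flat measure]
A probability measure $\mu$ on $G$ is \emph{$n$--flat} if $|f(a)-f(e)|<1/n$ for every $a\in A_n$ and every $\mu$--harmonic function $f\colon G\to[0,1]$.
\end{definition}

A measure that is $n$--flat for infinitely many $n$ is Liouville, since the sets $A_n$ increase to $G$. We will choose the measures $\phi_n$ so that
\begin{equation}\label{eq:flat}
\text{for every $n$, if $c$ has the gap $(n,\infty)$, then $\mu_c$ is $n$--flat.}
\end{equation}

\begin{lemma}\label{lem:compact}
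Assume \eqref{eq:flat}. For every $n$ there is an integer $N(n)>n$ such that $\mu_c$ is $n$--flat whenever $c$ has the gap $(n,N(n))$.
\end{lemma}

\begin{proof}
Otherwise, for each integer $N>n$ there are a sequence $c^N$ with the gap $(n,N)$ and a $\mu_{c^N}$--harmonic function $f_N\colon G\to[0,1]$ with $\max_{a\in A_n}|f_N(a)-f_N(e)|\geq1/n$. Along a subsequence, $c^N\to c$ and $f_N\to f$ pointwise. Then $\|\mu_{c^N}-\mu_c\|\to0$, so $f$ is $\mu_c$--harmonic by dominated convergence. But $c$ has the gap $(n,\infty)$ and $\max_{a\in A_n}|f(a)-f(e)|\geq1/n$, contrary to \eqref{eq:flat}.
\end{proof}

\subsection{Convex combinations}
The next lemma distributes the gaps among the measures, as the $k$--covers of \cite{FF} do.

\begin{lemma}\label{lem:share}
Assume \eqref{eq:flat} and let $k\geq2$. There are $c^1,c^2,\ldots\in\{0,1\}^{\NN}$ such that the measures $\mu_{c^i}$ are fully supported and, for every probability measure $b$ on $\NN$, the measure $\sum_ib_i\mu_{c^i}$ is Liouville if and only if $b$ has fewer than $k$ atoms.
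\end{lemma}

\begin{proof}
Put $n_1=1$ and $n_{j+1}=N(n_j)$. Let $I_1,I_2,\dots$ be a list of the $(k-1)$--element subsets of $\NN$ in which each of them appears infinitely often. Define $c^i_{n_j}=1$ and, for $n_j<m<n_{j+1}$, define $c^i_m=0$ if $i\in I_j$ and $c^i_m=1$ otherwise. Each $\mu_{c^i}$ is fully supported, and $\sum_ib_i\mu_{c^i}=\mu_c$, where
\[
c_{n_j}=1,\qquad c_m=1-b(I_j)\quad\text{for } n_j<m<n_{j+1}.
\]

If $b$ has fewer than $k$ atoms, then $b(I_j)=1$ for infinitely many $j$. For these $j$ the measure $\mu_c$ is $n_j$--flat by Lemma~\ref{lem:compact}. Hence it is Liouville.

Otherwise, fix $k$ atoms of $b$ and let $\beta>0$ be the smallest of their masses. Each $I_j$ misses one of these atoms, so $c_m\geq\beta$ for all $m$. By Theorem~\ref{thm:non}, $\mu_c$ is not Liouville.
\end{proof}

It remains to obtain \eqref{eq:flat} from amenability. We use F{\o}lner's condition \cite{Fo}: \emph{if $G$ is amenable, $L\subseteq G$ is finite and $\ep>0$, then there is a non-empty finite set $F$ with $|gF\triangle F|\leq\ep|F|$ for all $g\in L$.}

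\begin{theorem}[= Theorem~\ref{thm:A}]\label{thm:main}
Let $G$ be a countable amenable group that is not hyper-FC-central, and let $k\geq2$. There are symmetric, fully supported probability measures $(\mu_i)_{i\geq1}$ on $G$ such that, for every probability measure $b$ on $\NN$, the measure $\sum_ib_i\mu_i$ is Liouville if and only if $b$ has fewer than $k$ atoms.
\end{theorem}

\begin{proof}
In step (2) of Section~\ref{sec:construction}, take a F{\o}lner set $F$ for $L=K_n\cup S_n$ and $\ep=q_n/(3n)$, and put $\phi_n=\U(F)*\U(F^{-1})$. This measure is symmetric. Its support $FF^{-1}$ contains $L\supseteq A_n$, because $gF$ meets $F$ for every $g\in L$. For $g\in L$ we also have $\|g\phi_n-\phi_n\|\leq\|g\U(F)-\U(F)\|\leq\ep$, so by the triangle inequality
\begin{equation}\label{eq:folner}
\|g\phi_n-\phi_n\|\leq t\ep\qquad\text{for } g\in L^t .
\end{equation}

By Lemma~\ref{lem:share}, it suffices to verify \eqref{eq:flat}. Suppose that $c$ has the gap $(n,\infty)$. Then $\mu_c=q\phi_n+(1-q)\lambda$, where $q=q_n$ and $\lambda$ is a probability measure supported in $L$. Let $f\colon G\to[0,1]$ be $\mu_c$--harmonic and put $\bar f(x)=\sum_yf(xy)\phi_n(y)$. Iterating the identity $f(x)=q\bar f(x)+(1-q)\sum_yf(xy)\lambda(y)$, which amounts to the standard device of stopping the walk at its first $\phi_n$--step, we get
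\[
f(x)=\sum_{t\geq0}q(1-q)^t\sum_{y\in L^t}\bar f(xy)\,\lambda^{*t}(y).
\]
For $x\in A_n$ and $y\in L^t$, inequality \eqref{eq:folner} gives $|\bar f(xy)-\bar f(e)|\leq(t+1)\ep$. Therefore
\[
|f(x)-\bar f(e)|\leq\ep\sum_{t\geq0}(t+1)q(1-q)^t=\frac{\ep}{q}=\frac1{3n}
\qquad\text{for all } x\in A_n .
\]
As $e\in A_n$, it follows that $|f(x)-f(e)|<1/n$ on $A_n$.
\end{proof}

\section{Measures with Finite Entropy}\label{sec:entropy}

The entropy of $\mu$ is $H(\mu)=\sum_g\eta(\mu(g))$, where $\eta(x)=-x\log x$ and $\eta(0)=0$. The function $\eta$ is countably subadditive, bounded above by $1$, and increasing on $[0,\frac13]$.

\begin{theorem}[= Theorem~\ref{thm:B}]\label{thm:entropy}
Let $G$ be a countable finitely Liouville group that is not hyper-FC-central, and let $k\geq2$. Then the conclusion of Theorem~\ref{thm:main} holds with measures $\mu_i$ all of whose convex combinations have finite entropy.
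\end{theorem}

\begin{proof}
In step (2) of Section~\ref{sec:construction}, take $\phi_n=\U(A_n)$. If $c$ has the gap $(n,\infty)$, then $\mu_c$ is symmetric and finitely supported. By hypothesis, every $\mu_c$--harmonic function is constant on the subgroup generated by $\supp\mu_c$, and this subgroup contains $A_n$. So \eqref{eq:flat} holds and Lemma~\ref{lem:share} applies. Finally, since $|A_n|$ grows at most linearly, every $c\in[0,1]^{\NN}$ satisfies
\[
H(\mu_c)\leq1+\sum_{n\geq1}p_n\log\frac{2}{p_n}+\sum_{n\geq1}q_n\log\frac{|A_n|}{q_n}<\infty .\qedhere
\]
\end{proof}

\begin{remark}
Other patterns can be prescribed in both theorems. Let $\I$ be any non-empty family of finite subsets of $\NN$ that is closed under taking subsets. In the proof of Lemma~\ref{lem:share}, let $(I_j)$ list each member of $\I$ infinitely often. The same argument shows that a finite convex combination $\sum_ib_i\mu_{c^i}$ is Liouville if and only if $\{i:b_i>0\}\in\I$.
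\end{remark}

\begin{thebibliography}{FHTV19}

\bibitem[Alp21]{Al21}
A. Alpeev, \emph{Examples of measures with trivial left and non-trivial right random walk tail boundary}, arXiv:2105.11359.

\bibitem[Alp24]{Al24}
A. Alpeev, \emph{Secret sharing on the Poisson--Furstenberg boundary I}, arXiv:2406.01580.

\bibitem[Bla55]{Bl}
D. Blackwell, \emph{On transient Markov processes with a countable number of states and stationary transition probabilities}, Ann. Math. Statist. \textbf{26} (1955), 654--658.

\bibitem[CD60]{CD}
G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

\bibitem[Der80]{De}
Y. Derriennic, \emph{Quelques applications du th\'eor\`eme ergodique sous-additif}, Ast\'erisque \textbf{74} (1980), 183--201.

\bibitem[Ers04]{Er}
A. Erschler, \emph{Liouville property for groups and manifolds}, Invent. Math. \textbf{155} (2004), 55--80.

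\bibitem[EK23]{EK}
A. Erschler and V. A. Kaimanovich, \emph{Arboreal structures on groups and the associated boundaries}, Geom. Funct. Anal. \textbf{33} (2023); arXiv:1903.02095.

\bibitem[F{\o}l55]{Fo}
E. F{\o}lner, \emph{On groups with full Banach mean value}, Math. Scand. \textbf{3} (1955), 243--254.

\bibitem[FF26]{FF}
B. Forghani and J. Frisch, \emph{Non-stability of Liouville measures under convex combinations}, arXiv:2602.01318.

\bibitem[FHTV19]{FHTV}
J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi, \emph{Choquet--Deny groups and the infinite conjugacy class property}, Ann. of Math. (2) \textbf{190} (2019), 307--320.

\bibitem[FTV19]{FTV}
J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, \emph{Strong amenability and the infinite conjugacy class property}, Invent. Math. \textbf{218} (2019), 833--851.

\bibitem[Fur73]{Fu}
H. Furstenberg, \emph{Boundary theory and stochastic processes on homogeneous spaces}, Proc. Sympos. Pure Math. \textbf{26}, Amer. Math. Soc., 1973, 193--229.

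\bibitem[Jaw04]{Ja}
W. Jaworski, \emph{Countable amenable identity excluding groups}, Canad. Math. Bull. \textbf{47} (2004), 215--228.

\bibitem[KV83]{KV}
V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[Neu54]{Ne}
B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem[Ros81]{Ro}
J. Rosenblatt, \emph{Ergodic and mixing random walks on locally compact groups}, Math. Ann. \textbf{257} (1981), 31--42.

\end{thebibliography}
\end{document}
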